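# Privately learning Markov random fields with one Gaussian mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Zhang, Kamath, Kulkarni and Wu that pairwise graphical models on $p$ variables can be learned efficiently under concentrated differential privacy from $\tilde O(\sqrt p)$ samples. Every parameter is a linear combination of logarithms of *optimal values* of convex programs. An optimal value barely changes when one sample is replaced. So we solve the programs without privacy, soft-threshold the resulting estimate, and add Gaussian noise once. The proof needs no private optimization, no composition theorem and no strong convexity. It also improves the sample complexity.

## 1. Introduction

### Setting

Let $p,k\ge 2$. A *pairwise graphical model* is a distribution on $[k]^p$ of the form
$$P(z)\propto\exp\Big(\sum_{i<j}W_{ij}(z_i,z_j)+\sum_i\theta_i(z_i)\Big).$$
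Put $W_{ji}=W_{ij}^{\mathsf T}$. The model has *width* at most $\lambda$ if
$$|\theta_i(a)|+\sum_{j\ne i}\max_b|W_{ij}(a,b)|\le\lambda\qquad\text{for all } i,a.$$
As in [1, §3.3], the rows and columns of each $W_{ij}$ sum to zero. This is the usual normalization that makes $W$ identifiable. We view $W$ as a vector indexed by $(i,j,a,b)$ with $i<j$, so that $\|W\|_\infty\le\lambda$ and $\|W\|_1\le\lambda pk^2/2$. To *learn the parameters to accuracy $\alpha$* is to output $\widehat W$ with $\|\widehat W-W\|_\infty\le\alpha$, given $\lambda$ and $n$ independent samples from $P$.

Two datasets are *neighbours* if they differ in one sample. An algorithm $M$ is *$\rho$-zCDP* [2] if, for all neighbours $D,D'$ and all $\gamma>1$, the Rényi divergence of order $\gamma$ between $M(D)$ and $M(D')$ is at most $\gamma\rho$. This must hold whether or not the data come from a model.

### Previous results

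The main theorem of [1] is the following.

**Theorem A** (Zhang, Kamath, Kulkarni and Wu [1, Theorem 1.2]). *There is an efficient $\rho$-zCDP algorithm that learns the parameters to accuracy $\alpha$, with probability at least $2/3$, from*
$$n=O\left(\frac{\lambda^2k^5\log(pk)\,e^{O(\lambda)}}{\alpha^4}+\frac{\sqrt p\,\lambda^2k^{5.5}\log^2(pk)\,e^{O(\lambda)}}{\sqrt\rho\,\alpha^3}\right)\tag{1}$$
*samples.*

That paper also shows that the factor $\sqrt p$ is necessary. We do not revisit its lower bounds.

The only earlier proof of Theorem A that I know is the original one. It runs about $pk^2$ private logistic regressions on subsets of the data, and it relies on:

- the convergence theorem for private Frank–Wolfe of Talwar, Thakurta and Zhang [3];
- composition of privacy over all iterations of all regressions;
- a generalization bound for $\ell_1$-constrained logistic regression;
- the lemmas of Klivans and Meka [4] and of Wu, Sanghavi and Dimakis [5] that turn small excess risk into small parameter error.

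Without privacy, the main alternative is interaction screening [6, 7], including the recent version of Jayakumar et al. [8]. It also reads the parameters from an approximate minimizer, so it needs a lower bound on the curvature of the loss. Under a width assumption alone, the sample bounds in [4, 5, 7, 8] all scale as $\alpha^{-4}$.

### What is new

We prove the following stronger statement. Throughout, $K$ is a large absolute constant.

**Theorem B.** *Let $\lambda,\rho>0$, $0<\alpha\le1$ and $0<\beta<1$. There is a $\rho$-zCDP algorithm, running in time $\mathrm{poly}(n,p,k,\lambda)$, that learns the parameters to accuracy $\alpha$ with probability at least $1-\beta$ whenever*
$$n\ge K\left(\frac{(1+\lambda)^2e^{12\lambda}\,k^2\big(k+\log(p/\beta)\big)}{\alpha^2}+\frac{e^{6\lambda}\,k^3\sqrt{\lambda p\log(pk/\beta)}}{\sqrt\rho\,\alpha^{3/2}}\right).\tag{2}$$

Theorem B with $\beta=1/3$ implies Theorem A in every range of the parameters:

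- If $\alpha\ge\lambda$, output $0$.
- If $\alpha<\lambda$ and $\alpha\le 1$, compare (2) with (1) term by term, using $\alpha^{-2}\le\lambda^2\alpha^{-4}$ and $\lambda^{1/2}\alpha^{-3/2}\le\lambda^2\alpha^{-3}$.
- If $1<\alpha<\lambda$, learn to accuracy $1$. This changes (1) by a factor of at most $\lambda^4\le e^{4\lambda}$.

The new idea is to use minimum values instead of minimizers. For an Ising model with couplings $A_{ij}$, the underlying identity is
$$e^{2A_{ij}}=\frac{\min_f\mathbb E\big[\mathbf 1\{Z_i=Z_j\}\,e^{-Z_if(X)}\big]}{\min_f\mathbb E\big[\mathbf 1\{Z_i\ne Z_j\}\,e^{-Z_if(X)}\big]},$$
where $f$ ranges over affine functions of the other spins $X$. Uniformly close functions have close minimum values, whatever their curvature. Comparing a sample with the population gives accuracy. Comparing two neighbouring datasets gives the sensitivity bound needed for privacy.

Beyond elementary inequalities, we use only two standard facts. One is the formula for the Rényi divergence between Gaussians. The other, needed only for the running time, is that convex programs can be solved in polynomial time.

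**Credit for ingredients.** The link between exponential loss and Hellinger affinity is classical in boosting; see [9]. The exponential loss was introduced for graphical models in [6]. Expanding it in moments, as in Lemma 2, also appears in [8]. The thresholding in Lemma 3 is a signed version of the merging step for Misra–Gries sketches [10], whose small $\ell_2$-sensitivity was used for privacy by Lebeda and Tětek [11].

## 2. Three lemmas

### 2.1 Parameters from optimal values

Fix $i<j$. For $Z\sim P$, let $Y=(Z_i,Z_j)$ and let $X$ consist of the other coordinates. We abbreviate a pair $(a,b)$ as $ab$. Let $\mathcal F_{ij}$ be the symmetric convex set of functions
$$f(x)=f_0+\sum_{l\ne i,j}f_l(x_l),\qquad |f_0|+\sum_{l\ne i,j}\|f_l\|_\infty\le2\lambda,$$
where $f_0\in\mathbb R$ and $f_l\in\mathbb R^k$. For $y,y'\in[k]^2$, possibly equal, define
$$V_{ij}(y,y')=\min_{f\in\mathcal F_{ij}}\mathbb E\Big[\mathbf 1\{Y=y\}e^{-f(X)}+\mathbf 1\{Y=y'\}e^{f(X)}\Big].\tag{3}$$

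**Lemma 1.** *Let $\delta=e^{-4\lambda}/k^2$. Then $\Pr[Y=y]\ge\delta$ and $V_{ij}(y,y')\ge2\delta$ for all $y,y'$, and*
$$W_{ij}(a,b)=\frac2{k^2}\sum_{a',b'\in[k]}\log\frac{V_{ij}(ab,a'b')}{V_{ij}(ab',a'b)}.\tag{4}$$

*Proof.* Collecting the terms that involve $i$ or $j$ gives $P(y,x)=c(x)e^{H_y(x)}$, where $c(x)>0$ and
$$H_{ab}(x)=W_{ij}(a,b)+\Big(\theta_i(a)+\sum_{l\ne i,j}W_{il}(a,x_l)\Big)+\Big(\theta_j(b)+\sum_{l\ne i,j}W_{jl}(b,x_l)\Big).$$
The width bound gives $H_y\in\mathcal F_{ij}$. In particular $|H_y|\le2\lambda$, so $P(y\mid x)\ge\delta$ and $\Pr[Y=y]\ge\delta$.

By the AM–GM inequality,
$$P(y,x)e^{-f(x)}+P(y',x)e^{f(x)}\ge2\sqrt{P(y,x)P(y',x)},$$
with equality for every $x$ when $f=(H_y-H_{y'})/2\in\mathcal F_{ij}$. Therefore
$$V_{ij}(y,y')=2\sum_x\sqrt{P(y,x)P(y',x)}\ge2\delta.$$

The cross ratio
$$\frac{P(ab,x)\,P(a'b',x)}{P(ab',x)\,P(a'b,x)}=\exp\big(W_{ij}(a,b)+W_{ij}(a',b')-W_{ij}(a,b')-W_{ij}(a',b)\big)$$
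does not depend on $x$. Hence it equals $\big(V_{ij}(ab,a'b')/V_{ij}(ab',a'b)\big)^2$. Take logarithms and average over $a',b'$. The last three terms in the exponent average to zero, which gives (4). ∎

### 2.2 Uniform convergence

Write $\mathbb E_n$ for the average over $n$ independent samples.

**Lemma 2.** *Let $\mathcal S$ be a set of at most $N$ functions with values in $[-1,1]$. Let $\mathcal C$ be a set of at most $N$ events, each of probability at least $\delta>0$. Let $R>0$ and $\varepsilon,\beta\in(0,1)$, and suppose that*
$$n\ge\frac{(R+2)^2e^{4R}\log(5N/\beta)}{\delta\varepsilon^2}.$$
*Then with probability at least $1-\beta/2$, for all $C\in\mathcal C$ and all $f\in R\cdot\operatorname{conv}(\mathcal S)$,*
$$\big|(\mathbb E_n-\mathbb E)[\mathbf 1_Ce^f]\big|\le\varepsilon\,\mathbb E[\mathbf 1_Ce^f].$$

*Proof.* Put $u=\varepsilon e^{-2R}/(R+2)\le1$. Let $\xi=\pm\mathbf 1_Cg$, where $C\in\mathcal C$ has probability $\pi$ and $g$ is a product of $d\ge0$ members of $\mathcal S$. Since $e^x\le1+x+x^2$ on $[-1,1]$ and $\mathbb E\xi^2\le\pi$, we have $\mathbb Ee^{u\xi}\le\exp(u\,\mathbb E\xi+u^2\pi)$. Markov's inequality for $e^{un\mathbb E_n\xi}$ gives
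$$\Pr\big[(\mathbb E_n-\mathbb E)\xi>(d+2)u\pi\big]\le e^{-(d+1)nu^2\pi}\le\Big(\frac{\beta}{5N}\Big)^{d+1}.$$
For each $d$ there are at most $2N^{d+1}$ choices of $\xi$. So the probability that any of these deviations occurs is at most $2\sum_{d\ge0}(\beta/5)^{d+1}\le\beta/2$.

Suppose that none occurs. The function $(f/R)^d$ is a convex combination of products of $d$ members of $\mathcal S$. Expanding $e^f$ therefore gives
$$\big|(\mathbb E_n-\mathbb E)[\mathbf 1_Ce^f]\big|\le\sum_{d\ge0}\frac{R^d}{d!}(d+2)u\pi=(R+2)e^Ru\pi=\varepsilon\pi e^{-R}\le\varepsilon\,\mathbb E[\mathbf 1_Ce^f].\qquad∎$$

### 2.3 Releasing a nearly sparse vector

**Lemma 3.** *Let $q$ map datasets to $\mathbb R^m$, with $\|q(D)-q(D')\|_\infty\le\Delta$ for all neighbours $D,D'$. Let $s>0$. There is a $\rho$-zCDP algorithm $M$, efficient given $q(D)$, such that for every $D$ and every $w\in\mathbb R^m$, with probability at least $1-\beta/2$,*
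$$\|M(D)-w\|_\infty\le2\|q(D)-w\|_\infty+\frac{\|w\|_1}s+\Delta\sqrt{\frac{8s\log(4m/\beta)}\rho}.\tag{5}$$

*Proof.* For $v\in\mathbb R^m$, let $\tau(v)$ be the least $\tau\ge0$ such that at most $s$ coordinates satisfy $|v_r|>\tau$. Soft-threshold $v$ at this level:
$$T(v)_r=\operatorname{sign}(v_r)\max\{|v_r|-\tau(v),\,0\}.$$
Then $T(v)$ has at most $s$ nonzero coordinates, and
$$\|T(v)-v\|_\infty\le\tau(v)\le\|v\|_1/s.$$
Changing every coordinate of $v$ by at most $\eta$ changes the order statistic $\tau(v)$ by at most $\eta$. Hence
$$\|T(v)-T(v')\|_\infty\le2\|v-v'\|_\infty.$$

The algorithm outputs
$$M(D)=T(q(D))+G,\qquad G\sim\mathcal N(0,\sigma^2I),\quad\sigma^2=4s\Delta^2/\rho.$$
For neighbours $D,D'$, the vector $T(q(D))-T(q(D'))$ has at most $2s$ nonzero coordinates, each of absolute value at most $2\Delta$. Its squared Euclidean norm is thus at most $8s\Delta^2$. The Rényi divergence of order $\gamma$ between $\mathcal N(\mu,\sigma^2I)$ and $\mathcal N(\mu',\sigma^2I)$ is $\gamma\|\mu-\mu'\|_2^2/(2\sigma^2)$ [2]. Here this is at most $\gamma\rho$, so $M$ is $\rho$-zCDP.

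Finally,
$$M(D)-w=\big(T(q(D))-T(w)\big)+\big(T(w)-w\big)+G.$$
The first two terms were bounded above. The Gaussian tail bound and a union bound give $\|G\|_\infty\le\sigma\sqrt{2\log(4m/\beta)}$ with probability at least $1-\beta/2$. ∎

## 3. Proof of Theorem B

**Algorithm.** Let $\delta=e^{-4\lambda}/k^2$.

1. For all $i<j$ and $y,y'\in[k]^2$, solve (3) with $\mathbb E_n$ in place of $\mathbb E$. Use any deterministic method that returns a value $U$ between the minimum and the minimum plus $1/n$. Set $\widehat V_{ij}(y,y')=\max\{U,2\delta\}$.
2. Define $\widetilde W$ by formula (4), with $\widehat V$ in place of $V$.
3. Release $\widetilde W$ by Lemma 3, with $\Delta=6k^2e^{6\lambda}/n$ and $s=2\lambda pk^2/\alpha$.

We use the following observation twice. If every $\log V_{ij}(y,y')$ changes by at most $\eta$, then the right side of (4) changes by at most $4\eta$.

**Privacy.** The loss in (3) takes values in $[0,2e^{2\lambda}]$. Replacing one sample of an arbitrary dataset therefore changes the empirical objective, and hence its minimum, by at most $2e^{2\lambda}/n$. Allowing for the error of the solver, $\widehat V$ changes by at most $3e^{2\lambda}/n$. Since $\widehat V\ge2\delta$, its logarithm changes by at most $3e^{2\lambda}/(2\delta n)=\Delta/4$. So every entry of $\widetilde W$ changes by at most $\Delta$, and Lemma 3 gives $\rho$-zCDP.

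**Accuracy.** Let $\mathcal C$ consist of the events $\{Z_i=a,Z_j=b\}$ with $i<j$. By Lemma 1, each has probability at least $\delta$. Let $\mathcal S$ consist of the functions $z\mapsto\phi(z_l)$ with $l\in[p]$ and $\phi:[k]\to\{\pm1\}$. This set contains the constants $\pm1$. Since a cube is the convex hull of its vertices, every $\mathcal F_{ij}$ lies in $2\lambda\cdot\operatorname{conv}(\mathcal S)$.

Apply Lemma 2 with $R=2\lambda$, $N=p^24^k$ and $\varepsilon=\alpha/64$. The first term of (2) supplies enough samples. With probability at least $1-\beta/2$, every empirical objective is within a factor $1\pm\varepsilon$ of its population objective, at every $f$. The same then holds for their minimum values. Since $V\ge2\delta$ and $1/n\le\varepsilon\delta$, we obtain
$$(1-\varepsilon)V\le\widehat V\le(1+2\varepsilon)V$$
for all the programs at once. Thus $|\log\widehat V-\log V|\le2\varepsilon$, and Lemma 1 gives $\|\widetilde W-W\|_\infty\le8\varepsilon=\alpha/8$.

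Now apply (5) with $w=W$ and $m\le p^2k^2/2$. Its first term is at most $\alpha/4$. Its second term is at most $\alpha/4$, because $\|W\|_1\le\lambda pk^2/2$. Its third term is at most
$$\frac{24k^3e^{6\lambda}}n\sqrt{\frac{\lambda p\log(2p^2k^2/\beta)}{\alpha\rho}},$$
which is at most $\alpha/2$ by the second term of (2). So the total error is at most $\alpha$ with probability at least $1-\beta$.

**Running time.** As in [1], we count operations on real numbers. There are fewer than $p^2k^4$ convex programs, each in at most $pk$ variables. Each feasible set lies between Euclidean balls of radii $2\lambda/\sqrt p$ and $2\lambda\sqrt k$, and each objective is bounded by $2e^{2\lambda}$ on that set. The ellipsoid method therefore reaches error $1/n$ in $O\big((pk)^2\log(npk\,e^{2\lambda})\big)$ iterations [12, §2.2]. Each iteration uses one explicit gradient or separating hyperplane and takes polynomial time. ∎

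This completes the proof of Theorems A and B.

## 4. A by-product: higher-order binary models

The same argument handles higher-order interactions. Let $P(z)\propto e^{h(z)}$ on $\{\pm1\}^p$, where
$$h=\sum_{1\le|J|\le t}h_J\chi_J,\qquad\chi_J(z)=\prod_{j\in J}z_j,\qquad\sum_{J\ni i}|h_J|\le\lambda\ \text{ for all } i.$$
Call a set $I$ with $1\le|I|\le t$ *maximal* if $h_J=0$ for all $J\supsetneq I$. The algorithm of [1, Theorem 1.4] learns the maximal coefficients from $\tilde O(\sqrt p)$ samples, in time exponential in $p$. A variant uses $\tilde O(p^{5/4})$ samples and an optimization oracle. For each fixed $t\ge2$, the next theorem meets the first sample bound in polynomial time, with no oracle.

**Theorem C.** *For $\lambda,\rho,\alpha,\beta$ as in Theorem B, there is a $\rho$-zCDP algorithm, running in time $\mathrm{poly}(n,p^t,\lambda)$, that estimates all maximal coefficients $h_I$ to within $\alpha$ with probability at least $1-\beta$ whenever*
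$$n\ge K\left(\frac{(1+t\lambda)^2e^{(4t+2)\lambda}\,t\log(p/\beta)}{\alpha^2}+\frac{e^{(2t+2)\lambda}\sqrt{2^t\,t\lambda p\log(p/\beta)}}{\sqrt\rho\,\alpha^{3/2}}\right).$$

*Proof.* Put $R=t\lambda$. Fix $I$ with $1\le|I|\le t$, and write $z=(y,x)$ with $y=z_I$. Let $\mathcal F_I$ be the set of polynomials $\sum_Jf_J\chi_J$ with $\sum_J|f_J|\le R$, where $J$ ranges over the sets with $|J|\le t$ and $J\cap I\notin\{\emptyset,I\}$. Define
$$V_\pm=\min_{f\in\mathcal F_I}\mathbb E\big[\mathbf 1\{\chi_I=\pm1\}\,e^{-f}\big],\qquad w_I=\tfrac12\log(V_+/V_-).$$

Group the monomials of $h$ to write $h=h_0(x)+\chi_I(y)g(x)+f^*(y,x)$, with $f^*\in\mathcal F_I$ and $g=\sum_{J\supseteq I}h_J\chi_{J\setminus I}$. For fixed $x$, orthogonality of characters shows that $f^*-f$ sums to zero over each of the two sets $\{y:\chi_I(y)=\pm1\}$. By AM–GM, both minima are attained at $f=f^*$, and
$$V_\pm=c\sum_xe^{h_0(x)\pm g(x)}$$
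with the same constant $c>0$. Hence $\min g\le w_I\le\max g$. For maximal $I$ this gives $w_I=h_I$. For every $I$ it gives $|w_I|\le\sum_{J\supseteq I}|h_J|$, so $\|w\|_1\le2^tp\lambda$.

Conditioning on all coordinates except one in $I$ shows that $\Pr[\chi_I=\pm1]\ge\delta:=e^{-2\lambda}/2$. Thus $V_\pm\ge\delta e^{-R}$. As in Section 3, compute the empirical minima to within $1/n$, raise them to $\delta e^{-R}$ if they are smaller, and form $\widetilde w$ from them. The losses lie in $[0,e^R]$, so replacing one sample changes each entry of $\widetilde w$ by at most $\Delta=2e^{2R}/(\delta n)$.

Apply Lemma 2 to the events $\{\chi_I=\pm1\}$, with $\mathcal S=\{\pm\chi_J:|J|\le t\}$, $N=2(p+1)^t$ and $\varepsilon=\alpha/16$. As before, $\|\widetilde w-w\|_\infty\le2\varepsilon=\alpha/8$ with probability at least $1-\beta/2$. Release $\widetilde w$ by Lemma 3 with $s=2^{t+2}p\lambda/\alpha$. The three terms of (5) are again at most $\alpha/4$, $\alpha/4$ and $\alpha/2$. There are at most $N$ convex programs, each over an $\ell_1$-ball of dimension at most $N$, which gives the running time. ∎

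## References

1. H. Zhang, G. Kamath, J. Kulkarni and Z. S. Wu. Privately learning Markov random fields. ICML 2020. arXiv:2002.09463.
2. M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016-B.
3. K. Talwar, A. Thakurta and L. Zhang. Private empirical risk minimization beyond the worst case: the effect of the constraint set geometry. arXiv:1411.5417, 2014.
4. A. Klivans and R. Meka. Learning graphical models using multiplicative weights. FOCS 2017.
5. S. Wu, S. Sanghavi and A. G. Dimakis. Sparse logistic regression learns all discrete pairwise graphical models. NeurIPS 2019.
6. M. Vuffray, S. Misra, A. Y. Lokhov and M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. NIPS 2016. arXiv:1605.07252.
7. M. Vuffray, S. Misra and A. Y. Lokhov. Efficient learning of discrete graphical models. NeurIPS 2020. arXiv:1902.00600.
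8. A. Jayakumar, S. Shukla, M. Vuffray, A. Y. Lokhov and S. Misra. Computationally sufficient statistics for Ising models. arXiv:2602.12449, 2026.
9. X. Nguyen, M. J. Wainwright and M. I. Jordan. On surrogate loss functions and $f$-divergences. *Annals of Statistics* 37(2), 2009.
10. P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei and K. Yi. Mergeable summaries. *ACM Transactions on Database Systems* 38(4), 2013.
11. C. J. Lebeda and J. Tětek. Better differentially private approximate histograms and heavy hitters using the Misra–Gries sketch. PODS 2023. Full version: arXiv:2301.02457.
12. S. Bubeck. Convex optimization: algorithms and complexity. *Foundations and Trends in Machine Learning* 8(3–4), 2015.
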